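\documentclass{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Ent}{\mathbb{H}}
\newcommand{\Div}[2]{\mathbb{D}(#1\Vert #2)}
\newcommand{\Alp}{\mathcal{A}}
\newcommand{\Typ}{\mathcal{T}}
\DeclareMathOperator{\supp}{supp}

\title{Constant Composition Distribution Matching:\\ A Proof by Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A distribution matcher reversibly encodes uniform bits as symbols that imitate a memoryless source. Schulte and B\"ocherer showed that the rate of their constant composition matcher tends to the source entropy while its normalized divergence tends to zero. A short, self-contained proof is given. The size of the type class and the quantization error are both bounded by one inequality: if the multiples of $k$ reciprocal probabilities are sorted, then the $i$th entry is at most $i+k-1$. The matcher is unchanged, its finite length guarantees are recovered, and the divergence bound is uniform in the target distribution.
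\end{abstract}

\section{Introduction}
\IEEEPARstart{T}{he} task of a \emph{distribution matcher} is to turn fair bits into symbols that resemble the output of a given memoryless source, in such a way that the bits can be recovered. Matchers supply the nonuniform symbols needed for probabilistic shaping \cite{BSS}. The \emph{constant composition distribution matcher} (ccdm) of Schulte and B\"ocherer \cite{SB} has fixed input and output lengths and needs no stored codebook. The main result of \cite{SB} is that it is asymptotically optimal.

The proof in \cite{SB} imports three results. The first is a lower bound on the size of a type class \cite[Lemma~2.2]{CS}. Its usual proof counts the types and then compares multinomial coefficients to identify the most likely one. The second bounds the quantization error \cite[Prop.~4]{BG} by analyzing a separate rounding algorithm. The third passes from small divergence to entropy \cite[Prop.~6]{BA}. The later analyses \cite{SG,SAWK} replace the first result by estimates based on Stirling's formula. This sharpens the coefficient of the logarithmic term in the divergence, a refinement that we do not pursue.

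In this work, the first two results are replaced by a single lemma, which is proved by adding $k$ inequalities. The lemma concerns a sorted list. The product of the first $n$ entries bounds the type class, and the $n$th entry bounds the quantization error. We need no enumeration of types, no comparison between type classes, and no approximation of factorials. The third result follows from the same few lines as the converse. Citations serve only to give credit; no proof below depends on them.

The list itself is classical: it defines the Jefferson--D'Hondt apportionment \cite{BY}. The inequality in our lemma is in essence Moran's bound on the mode of a multinomial distribution \cite[Ch.~VI, problems]{Feller}; see \cite[Thm.~3.1]{El} for a recent account of this connection. Our contribution is to apply it at every position of the list and multiply, so that it yields both estimates. We have not seen this argument elsewhere.

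Section~\ref{sec:problem} fixes notation and relates rate to divergence. Section~\ref{sec:ccdm} states the theorem and proves the bounds. Section~\ref{sec:ac} verifies that the arithmetic encoder is invertible and efficient.

\section{Problem Statement}\label{sec:problem}
Let $P$ be the target distribution on an alphabet $\Alp$ with $k$ letters. We assume $P(a)>0$ for all $a$. A matcher with finite divergence never uses a letter of probability zero, and deleting such letters only improves the bounds below. We also exclude the trivial case $k=1$. Logarithms have base $2$, and
\begin{align*}
\Ent(S)&=-\sum_{a\in\supp S}S(a)\log S(a),\\
\Div{S}{V}&=\sum_{a\in\supp S}S(a)\log\frac{S(a)}{V(a)}.
\end{align*}
Recall that $\Div{S}{V}\ge0$, with equality only for $S=V$. A word in $\Alp^n$ with $n_a$ occurrences of each letter $a$ has the \emph{$n$-type} $(n_a/n)_{a\in\Alp}$.

\begin{definition}
A \emph{matcher} is an injective map $f\colon\{0,1\}^m\to\Alp^n$. With $U$ the uniform distribution on its $2^m$ codewords, its \emph{rate} and \emph{normalized divergence} are
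\[
R=\frac mn,\qquad \Delta=\frac{\Div{U}{P^n}}{n}.
\]
\end{definition}

Let $S$ be the average of the types of the codewords. For every distribution $V$ that is positive on $\supp S$, expanding the logarithm of the product $V^n$ gives
\[
\frac{\Div{U}{V^n}}{n}=-R-\sum_{a\in\supp S}S(a)\log V(a).
\]
The choices $V=S$ and $V=P$ give, respectively,
\begin{align}
0&\le \Ent(S)-R,\label{eq:loss}\\
\Delta&=\bigl[\Ent(S)-R\bigr]+\Div{S}{P}.\label{eq:split}
\end{align}
These relations and the following consequence are known \cite{SG,BA}, \cite[Sec.~III-A]{SAWK}.

\begin{proposition}\label{prop:converse}
Along any sequence of matchers for $P$ with $\Delta\to0$, we have $R\to\Ent(P)$.
\end{proposition}
\begin{proof}
Both terms in \eqref{eq:split} are nonnegative, so both tend to zero. The function $\Div{\cdot}{P}$ is continuous on the compact probability simplex and vanishes only at $P$. Hence $S\to P$ and $\Ent(S)\to\Ent(P)$.
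\end{proof}

In particular, no rate above $\Ent(P)$ is achievable with vanishing normalized divergence. To prove a matcher asymptotically optimal, it suffices to show $\Delta\to0$.

\section{Constant Composition Distribution Matching}\label{sec:ccdm}
\subsection{Approach}
We use the construction of \cite{SB}. Let $Q=(n_a/n)_{a\in\Alp}$ be any minimizer of $\Div{Q}{P}$ among the $n$-types, and let $\Typ$ be the set of words of type $Q$. Put
\[
M=|\Typ|=\frac{n!}{\prod_a n_a!},\qquad m=\lfloor\log M\rfloor .
\]
A ccdm is an injective map $\{0,1\}^m\to\Typ$. We abbreviate
\[
N=\binom{n+k-1}{k-1}\le(n+1)^{k-1}.
\]

\begin{theorem}\label{thm:main}
For every $n\ge1$, every ccdm satisfies
\begin{gather}
0\le\Ent(Q)-R<\frac{1+\log N}{n},\label{eq:rate}\\
\Delta<\frac{1+\log N}{n}+\log\Bigl(1+\frac{k-1}{n}\Bigr).\label{eq:div}
\end{gather}
As $n\to\infty$, we have $\Delta\to0$, and $R$ tends to the maximum achievable rate $\Ent(P)$. Arithmetic coding provides a ccdm that is evaluated and inverted with $O(kn)$ arithmetic operations on integers of $O(n\log k)$ bits.
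\end{theorem}

Since $N\le(n+k)^k$, the bound \eqref{eq:rate} implies the finite length rate bound of \cite[Sec.~III-B]{SB}. The bound \eqref{eq:div} does not depend on $P$. The last assertion is proved in Section~\ref{sec:ac}.

\subsection{Analysis}
Given a distribution $S$ on $\Alp$, collect the numbers
\[
\frac1{S(a)},\ \frac2{S(a)},\ \frac3{S(a)},\ \dots\qquad(a\in\supp S)
\]
and sort them, keeping repetitions and breaking ties arbitrarily. We call the result $x_1\le x_2\le\cdots$ the \emph{list of $S$}.

\begin{lemma}\label{lem:list}
For every $i\ge1$, we have $x_i\le i+k-1$.
\end{lemma}
\begin{proof}
Let $r_a$ of the first $i$ entries come from the letter $a$. Its next entry $(r_a+1)/S(a)$ is at least $x_i$, so $x_iS(a)\le r_a+1$. For the letter that supplies $x_i$, we even have $x_iS(a)=r_a$. Now sum over $a\in\supp S$.
\end{proof}

\begin{proof}[Proof of the bounds and limits in Theorem~\ref{thm:main}]
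Take first the list of $Q$. The entry $j/Q(a)$ is at most $n$ exactly when $j\le n_a$. There are $n$ such entries, so they are $x_1,\dots,x_n$. Multiplying them and using Lemma~\ref{lem:list}, we obtain
\begin{align}
\frac{n!\,2^{n\Ent(Q)}}{M}
&=\prod_{a\in\supp Q}\frac{n_a!}{Q(a)^{n_a}}=x_1x_2\cdots x_n\notag\\
&\le k(k+1)\cdots(n+k-1)=n!\,N.\label{eq:product}
\end{align}
Thus $m>\log M-1\ge n\Ent(Q)-\log N-1$. Together with \eqref{eq:loss} for $S=Q$, this is \eqref{eq:rate}.

Take next the list of $P$, and let $r_a$ of its first $n$ entries come from $a$. Then $J=(r_a/n)_{a\in\Alp}$ is an $n$-type, and $r_a/P(a)\le x_n\le n+k-1$ by Lemma~\ref{lem:list}. Every ratio $J(a)/P(a)$ is therefore at most $1+(k-1)/n$. By the choice of $Q$,
\begin{equation}
\Div{Q}{P}\le\Div{J}{P}\le\log\Bigl(1+\frac{k-1}{n}\Bigr).\label{eq:quant}
\end{equation}

Inserting \eqref{eq:rate} and \eqref{eq:quant} into \eqref{eq:split} gives \eqref{eq:div}. Hence $\Delta\to0$, and Proposition~\ref{prop:converse} gives $R\to\Ent(P)$.
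\end{proof}

\begin{example}
For the composition $(1,2,3)$, the three letters contribute $\{6\}$, $\{3,6\}$ and $\{2,4,6\}$ to the first six entries of the list of $Q$. Inequality \eqref{eq:product} is the factor-by-factor comparison
\[
2\cdot3\cdot4\cdot6\cdot6\cdot6\le3\cdot4\cdot5\cdot6\cdot7\cdot8 .
\]
\end{example}

The analysis in \cite{SB} also quotes an $O(n^{-2})$ bound on $\Div{Q}{P}$. Theorem~\ref{thm:main} does not need it, but a shifted list recovers it with a better constant. The shift is the Webster--Sainte-Lagu\"e rule \cite{BY}, and the idea of testing the minimum against a rounded type is from \cite{BG}.

\begin{proposition}
With $p=\min_aP(a)$, we have
\[
\Div{Q}{P}\le\log\Bigl(1+\frac{k}{4pn^2}\Bigr)<\frac{k}{pn^2}.
\]
\end{proposition}
\begin{proof}
Sort the numbers $(j-\frac12)/P(a)$ for $j\ge1$ and $a\in\Alp$. Let $x$ be the $n$th entry, and let $r_a$ of the first $n$ entries come from $a$. Then $|r_a-xP(a)|\le\frac12$, so
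\[
\sum_a\frac{r_a^2}{P(a)}-n^2
=\sum_a\frac{(r_a-xP(a))^2}{P(a)}-(x-n)^2\le\frac{k}{4p}.
\]
For $J=(r_a/n)_{a\in\Alp}$, concavity of the logarithm gives $\Div{Q}{P}\le\Div{J}{P}\le\log\sum_aJ(a)^2/P(a)$. This proves the first inequality. The second follows from $\log(1+t)\le t/\ln2$.
\end{proof}

\section{Arithmetic Coding}\label{sec:ac}
It remains to check the encoder of \cite[Sec.~IV]{SB}. We do so in exact integer arithmetic, using the standard method of enumerative coding \cite{Cover}; see also \cite{Ram,Feh}.

The input, read as an integer $0\le u<2^m$, is represented by the interval $[u/2^m,(u+1)/2^m)$. Output intervals are obtained from $[0,1)$ by repeated splitting. If a prefix leaves $t$ letters to be placed, $r_a$ of them equal to $a$, then its interval is split in the proportions $r_a/t$, in alphabetical order. The encoder returns the first word of $\Typ$ whose interval has its left endpoint in the input interval. We number the words of $\Typ$ lexicographically by $0,\dots,M-1$.

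\begin{proposition}\label{prop:ac}
Word number $j$ has the interval $[j/M,(j+1)/M)$. The encoder and its inverse are
\[
j=\lceil uM/2^m\rceil,\qquad u=\lfloor j2^m/M\rfloor ,
\]
and both have the complexity stated in Theorem~\ref{thm:main}.
\end{proposition}
\begin{proof}
A prefix has $W=t!/\prod_ar_a!$ completions in $\Typ$, of which $Wr_a/t$ continue with $a$. By induction on the length of the prefix, its interval is $[L/M,(L+W)/M)$, where $L$ is the number of its first completion. We start from $(L,W)=(0,M)$, and appending $a$ performs the update
\begin{equation}
(L,W)\leftarrow\Bigl(L+\sum_{b<a}\frac{Wr_b}{t},\ \frac{Wr_a}{t}\Bigr).\label{eq:update}
\end{equation}
A complete word has $W=1$, which proves the first claim.

The least $j$ with $j/M\ge u/2^m$ is $\lceil uM/2^m\rceil$. Because $2^m\le M$, it satisfies
\[
\frac u{2^m}\le\frac jM<\frac u{2^m}+\frac1M\le\frac{u+1}{2^m}\le1 .
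\]
Hence $j<M$, the point $j/M$ lies in the input interval, and $u=\lfloor j2^m/M\rfloor$.

The encoder computes $j$ and then, $n$ times, appends the unique letter for which \eqref{eq:update} preserves $L\le j<L+W$. The decoder applies \eqref{eq:update} along the codeword and ends with $L=j$. Each step costs $O(k)$ operations on integers, and all operands have $O(n\log k)$ bits since $M\le k^n$.
\end{proof}

The proof also justifies online operation. The point $j/M$ lies in the interval of every prefix of the input. Once such an interval is contained in the interval of an output prefix, that output prefix can be released. Rescaling both intervals by the same affine map preserves this inclusion.

\begin{example}
For the composition $(2,2)$, we have $M=6$ and $m=2$. The inputs $u=0,1,2,3$ give $j=0,2,3,5$, that is, the words $0011$, $0110$, $1001$, $1100$. This is the codebook of \cite[Example~2]{SB}.
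\end{example}

\section{Conclusion}
The asymptotic optimality of the ccdm reduces to the inequality $x_i\le i+k-1$. Applied to the composition, it bounds the rate loss. Applied to the target, it bounds the quantization error. The normalized divergence is the sum of these two quantities, and its convergence to zero forces the rate to converge to the entropy.

\begin{thebibliography}{13}
\bibitem{BSS}
G.~B\"ocherer, F.~Steiner, and P.~Schulte, ``Bandwidth efficient and rate-matched low-density parity-check coded modulation,'' \emph{IEEE Trans. Commun.}, vol.~63, no.~12, pp.~4651--4665, 2015.

\bibitem{SB}
P.~Schulte and G.~B\"ocherer, ``Constant composition distribution matching,'' arXiv:1503.05133, 2015; also \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~1, pp.~430--434, 2016. We refer to the arXiv version.

\bibitem{CS}
I.~Csisz\'ar and P.~C. Shields, ``Information theory and statistics: A tutorial,'' \emph{Found. Trends Commun. Inf. Theory}, vol.~1, no.~4, pp.~417--528, 2004.

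\bibitem{BG}
G.~B\"ocherer and B.~C. Geiger, ``Optimal quantization for distribution synthesis,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~11, pp.~6162--6172, 2016.

\bibitem{BA}
G.~B\"ocherer and R.~A. Amjad, ``Informational divergence and entropy rate on rooted trees with probabilities,'' arXiv:1310.2882, 2013.

\bibitem{SG}
P.~Schulte and B.~C. Geiger, ``Divergence scaling of fixed-length, binary-output, one-to-one distribution matching,'' arXiv:1701.07371, 2017.

\bibitem{SAWK}
P.~Schulte, R.~A. Amjad, T.~Wiegart, and G.~Kramer, ``Invertible low-divergence coding,'' arXiv:2010.10583, 2020.

\bibitem{BY}
M.~L. Balinski and H.~P. Young, \emph{Fair Representation}. Yale Univ. Press, 1982.

\bibitem{Feller}
W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, vol.~I, 3rd~ed. Wiley, 1968.

\bibitem{El}
N.~Elezovi\'c, ``Multinomial probabilities near the mode: Integer modes and the complete local expansion,'' arXiv:2609.20229, 2026.

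\bibitem{Cover}
T.~M. Cover, ``Enumerative source encoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, no.~1, pp.~73--77, 1973.

\bibitem{Ram}
T.~V. Ramabadran, ``A coding scheme for $m$-out-of-$n$ codes,'' \emph{IEEE Trans. Commun.}, vol.~38, no.~8, pp.~1156--1163, 1990.

\bibitem{Feh}
T.~Fehenberger, D.~S. Millar, T.~Koike-Akino, K.~Kojima, K.~Parsons, and H.~Griesser, ``Huffman-coded sphere shaping and distribution matching algorithms via lookup tables,'' arXiv:2006.07045, 2020.
\end{thebibliography}

\end{document}
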